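\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Rigidity of contracting maps]{Rigidity of contracting maps using a scalar comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the rigidity theorem of Lee-Wan for contracting maps into manifolds with positive sectional curvature. Along the harmonic map heat flow, the mean of the two largest singular values of the differential is a subsolution of a scalar reaction-diffusion equation. Long-time existence, null-homotopy and rigidity all follow from this one inequality, and no limiting harmonic map is needed. The proof also works under a weaker contracting condition.
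\end{abstract}

\maketitle

\section{Introduction}

A map between positively curved manifolds which contracts enough is expected to be homotopically trivial, and the borderline maps are expected to be rigid. For area decreasing maps, the first statement was proved between spheres by Tsui-Wang \cite{TsuiWang}, and under more general curvature conditions by Tsai-Tsui-Wang \cite{TTW}. The borderline case was treated by Lee-Tam-Wan \cite{LTW}. These works move the graph of the map by mean curvature flow, and they need more than a Ricci lower bound on the domain. With the harmonic map heat flow, Lee-Wan \cite{LeeWan} obtained a result in which the domain enters only through its Bakry-\'Emery tensor $\Ric_g^\phi=\Ric_g+\nabla^2\phi$.

For a smooth map $f:(M^n,g)\to (N^m,h)$, write $\lambda_1\geq\lambda_2\geq\cdots$ for the singular values of $df$, with $\lambda_k=0$ for $k>\ell=\min\{m,n\}$. The tensor $g-f^*h$ is called $2$-nonnegative if $\lambda_1^2+\lambda_2^2\leq 2$ everywhere.

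\begin{thm}[Lee-Wan {\cite[Theorem 1.2]{LeeWan}}]\label{thm:LW}
Let $(M^n,g)$ and $(N^m,h)$ be closed connected manifolds with $m,n\geq 2$, and let $\phi\in C^\infty(M)$. Assume that
\begin{enumerate}
\item[(a)] $\mathrm{sec}(h)>0$;
\item[(b)] $\Ric^\phi_g(X,X)\geq \Ric_h(Y,Y)$ for all unit vectors $X\in TM$, $Y\in TN$.
\end{enumerate}
Let $f:M\to N$ be smooth and homotopically non-trivial, with $g-f^*h$ $2$-nonnegative. Then $m\leq n$, and
\begin{enumerate}
\item[(I)] for $n>m$, the map $f$ is a Riemannian submersion;
\item[(II)] for $n=m$, the map $f$ is a local isometry, $\phi$ is constant, and both $g$ and $h$ are Einstein metrics of positive sectional curvature.
\end{enumerate}
\end{thm}

The purpose of this note is to give a simpler proof. It yields the following stronger statement.

\begin{thm}\label{thm:main}
Theorem~\ref{thm:LW} holds with the $2$-nonnegativity of $g-f^*h$ replaced by the condition $\lambda_1+\lambda_2\leq 2$ on $M$.
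\end{thm}

This contains Theorem~\ref{thm:LW}, because $(\lambda_1+\lambda_2)^2\leq 2(\lambda_1^2+\lambda_2^2)$.

\begin{rem}
Connectedness is not explicitly assumed in \cite{LeeWan}. Without it, the theorem is applied to each component of $M$ on which $f$ is non-trivial, and to the component of $N$ containing its image. It has to be read in this way, since a map $\mathbb{S}^2\sqcup\mathbb{S}^2\to\mathbb{S}^2$ can be the identity on one sphere and constant on the other.
\end{rem}

The proof in \cite{LeeWan} has five stages. The tensor maximum principle shows that the flow preserves $2$-nonnegativity. A second estimate, for the energy density, is integrated over space-time. Higher derivative bounds then give a subsequential limit which is totally geodesic. The limit is classified through the equality case of the Bochner formula. Finally, an energy comparison carries the conclusion back to $f$. The only other proof we know is that of Hsu-Tsui \cite{HsuTsui}, who take $\phi$ constant and allow conditions on more singular values. It also combines the tensor maximum principle, the classification of a limit and an energy comparison.

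We keep the flow, and replace these stages by one inequality for the function $u=\frac12(\lambda_1+\lambda_2)$. If $\kappa$ is the maximum of the Ricci curvature of $h$, then in the viscosity sense
\begin{equation}\label{eqn:key}
\left(\partial_t-\Delta+\nabla_{\nabla\phi}\right)u\leq \kappa(u^3-u).
\end{equation}
A null-vector condition gives information only at the threshold, whereas \eqref{eqn:key} holds at every value of $u$. It shows that $u\leq1$ is preserved. If $u<1$ at a single point, it forces $u$ to decay exponentially, so that $f$ is null-homotopic. Otherwise $u\equiv 1$, and the pointwise equality case says that $f$ itself is a Riemannian submersion. We thus use neither integral estimates nor a compactness argument. Besides the scalar linear heat equation, the only analytic input is the textbook local theory of the flow, Theorem~\ref{thm:flow}, which involves no curvature assumption.

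Several ideas come from earlier work. The use of the weighted flow for this problem, and the pairing of the curvature terms of the two top singular directions, are due to Lee-Wan. Lee-Tam \cite[Theorem 2.1]{LeeTam} bounded $\lambda_1^2$ along the flow by the solution of an ODE. Rigidity via a strong maximum principle appears in \cite{LTW} for the mean curvature flow. Support functions and parallel frames are the usual devices of Calabi \cite{Calabi} and Hamilton \cite{Hamilton}. What we add is the inequality \eqref{eqn:key}, and the observation that it proves the whole theorem.

\section{Scalar comparison along harmonic map heat flow}

Throughout, $M$, $N$ and $\phi$ are as in Theorem~\ref{thm:LW}, and $\kappa>0$ is the maximum of $\Ric_h$ on unit vectors. Thus
\begin{equation}\label{eqn:kappa}
\Ric_h\leq\kappa h,\qquad \Ric^\phi_g\geq \kappa g.
\end{equation}
The $\phi$-harmonic map heat flow starting from a smooth map $f$ is
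\begin{equation}\label{eqn:flow}
\partial_tF=\tr_g\nabla dF-dF(\nabla\phi),\qquad F(\cdot,0)=f.
\end{equation}

\begin{thm}[Eells-Sampson]\label{thm:flow}
The problem \eqref{eqn:flow} has a unique smooth solution on a maximal interval $[0,T)$. If $|dF|$ is bounded on $M\times[0,T)$, then $T=\infty$.
\end{thm}

For $\phi=0$, see \cite{EellsSampson}, \cite[Chapter 5]{LinWang} or \cite[Chapter 15]{Taylor}. The general case follows by a familiar warping trick. Run the unweighted flow on $(M\times\mathbb{S}^1,g+e^{-2\phi}d\theta^2)$ from $(x,\theta)\mapsto f(x)$. By uniqueness the solution is independent of $\theta$, and for such maps the equation is \eqref{eqn:flow}.

We write $\cL=\nabla_t-\Delta+\nabla_{\nabla\phi}$, where $\Delta=\tr_g\nabla^2$. This operator acts on functions, and on sections of $T^*M\otimes F^{-1}TN$ through the induced connection. Let $\tilde R$ be the curvature tensor of $h$, with the sign for which $\langle \tilde R(X,Y)Y,X\rangle$ is the sectional curvature of an orthonormal pair. We first recall the Bochner formula.

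\begin{lma}\label{lma:Bochner}
If $\{e_k\}$ is an orthonormal basis of $T_xM$ and $X\in T_xM$, then along \eqref{eqn:flow},
\[
(\cL\,dF)(X)=\sum_{k=1}^n\tilde R\big(dF(X),dF(e_k)\big)dF(e_k)-dF\big(\Ric^\phi_g(X)\big).
\]
\end{lma}

\begin{proof}
We have $(\nabla_tdF)(X)=\nabla_X\partial_tF$. The symmetry of $\nabla dF$ and the Ricci identity give
\begin{align*}
\nabla_X(\tr_g\nabla dF)&=(\Delta dF)(X)-dF\big(\Ric_g(X)\big)\\
&\qquad+\sum_k\tilde R\big(dF(X),dF(e_k)\big)dF(e_k),\\
\nabla_X\big(dF(\nabla\phi)\big)&=(\nabla_{\nabla\phi}dF)(X)+dF(\nabla_X\nabla\phi).
\end{align*}
Subtract the second identity from the first.
\end{proof}

From now on $\lambda_k$ denotes the singular values of $dF$, and
\[
u=\tfrac12(\lambda_1+\lambda_2),\qquad q(r)=\kappa(r^3-r).
\]
The function $u$ is continuous on $M\times[0,T)$. It need not be smooth, but it is a maximum of linear functions of $dF$. Indeed, by Ky Fan's variational formula for singular values \cite{Fan},
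\begin{equation}\label{eqn:Fan}
u(x,t)=\max\ \tfrac12\big(\langle dF(a_1),b_1\rangle+\langle dF(a_2),b_2\rangle\big),
\end{equation}
where the maximum is over orthonormal pairs $a_1,a_2\in T_xM$ and $b_1,b_2\in T_{F(x,t)}N$.

We say that a smooth function $w$ \emph{touches $u$ from above} at $(x_0,t_0)$ if $w=u$ at this point and $w\geq u$ on $M\times[s,t_0]$ for some $0\leq s<t_0$. The following is the precise form of \eqref{eqn:key}.

\begin{prop}\label{prop:key}
If $w$ touches $u$ from above at $(x_0,t_0)$, then $\cL w\leq q(u)$ at this point. If moreover $u=1$ and $\cL w=0$ there, then $\lambda_1=\dots=\lambda_m=1$ there.
\end{prop}

\begin{proof}
At $(x_0,t_0)$, choose orthonormal bases $\{e_k\}_{k=1}^n$ and $\{v_k\}_{k=1}^m$ with $dF(e_k)=\lambda_kv_k$ for $k\leq\ell$ and $dF(e_k)=0$ for $k>\ell$. Put $K_{ik}=\langle\tilde R(v_i,v_k)v_k,v_i\rangle$. Then $K_{ii}=0$, $K_{ik}=K_{ki}>0$ for $i\neq k$, and $\sum_kK_{ik}=\Ric_h(v_i,v_i)$.

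Extend $e_i$ and $v_i$ to local sections of $TM$ and $F^{-1}TN$ by parallel transport along the geodesics of $M\times\mathbb{R}$ issuing from $(x_0,t_0)$. The frames stay orthonormal, and their first covariant derivatives and Laplacians vanish at $(x_0,t_0)$. By \eqref{eqn:Fan}, the smooth function
\[
\psi=\tfrac12\big(\langle dF(e_1),v_1\rangle+\langle dF(e_2),v_2\rangle\big)
\]
satisfies $\psi\leq u\leq w$ at nearby points with $t\leq t_0$, with equality at $(x_0,t_0)$. Hence at this point $\cL w\leq\cL\psi$, and Lemma~\ref{lma:Bochner} gives
\[
\cL w\leq\frac12\sum_{i=1}^2\lambda_i\Big(\sum_{k=1}^mK_{ik}\lambda_k^2-\Ric^\phi_g(e_i,e_i)\Big).
\]

Now replace every $\lambda_k^2$ on the right by $\lambda_1\lambda_2$. The two terms containing $K_{12}$ have the sum $\frac12K_{12}\lambda_1\lambda_2(\lambda_1+\lambda_2)$ both before and after the replacement. The terms with $k\geq3$ do not decrease, since $\lambda_k^2\leq\lambda_1\lambda_2$. Using \eqref{eqn:kappa} and $\lambda_1\lambda_2\leq u^2$, we obtain
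\begin{equation}\label{eqn:chain}
\begin{split}
\cL w&\leq\frac12\sum_{i=1}^2\lambda_i\Big(\lambda_1\lambda_2\,\Ric_h(v_i,v_i)-\Ric^\phi_g(e_i,e_i)\Big)\\
&\leq\kappa(\lambda_1\lambda_2-1)u\leq q(u).
\end{split}
\end{equation}

If $u=1$ and $\cL w=0$, then equality holds throughout \eqref{eqn:chain}. The last equality gives $\lambda_1=\lambda_2=1$. Since $K_{1k}>0$, the first then gives $\lambda_k^2=\lambda_1\lambda_2=1$ for $3\leq k\leq m$.
\end{proof}

The usual maximum argument turns this into a comparison principle.

\begin{cor}\label{cor:comparison}
Let $0\leq s<T$, and let $w$ be smooth on $M\times[s,T)$ with $\cL w\geq q(w)$. If $u\leq w$ at time $s$, then $u\leq w$ on $M\times[s,T)$.
\end{cor}

\begin{proof}
Fix $s'\in(s,T)$. Take $C$ larger than the Lipschitz constant of $q$ on a bounded interval containing the values of $u$ and $w$ on $M\times[s,s']$. Suppose that $e^{-Ct}(u-w)$ has a positive maximum $\delta$ on $M\times[s,s']$, attained at $(x_0,t_0)$. Then $t_0>s$, and $w+\delta e^{Ct}$ touches $u$ from above at $(x_0,t_0)$. At this point Proposition~\ref{prop:key} gives
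\[
q(w)+C(u-w)\leq\cL(w+\delta e^{Ct})\leq q(u).
\]
As $u>w$ there, this contradicts the choice of $C$.
\end{proof}

\section{Longtime decay and rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be the maximal solution of \eqref{eqn:flow}. By assumption $u\leq 1$ at $t=0$. Corollary~\ref{cor:comparison} with $w\equiv1$ shows that $u\leq1$ on $M\times[0,T)$. Hence $|dF|$ is bounded and $T=\infty$.

We claim that $u\equiv1$. Suppose instead that $u<1$ somewhere at a time $s\geq0$. By subtracting a small bump function from $1$, we find a smooth function $w_0\not\equiv1$ with $u(\cdot,s)\leq w_0\leq1$. Let $w$ solve the linear heat equation $\cL w=0$ with $w(\cdot,s)=w_0$. Then $0\leq w\leq 1$, so $\cL w\geq q(w)$, and $u\leq w$ by Corollary~\ref{cor:comparison}. Since $M$ is connected, the strong maximum principle gives
\[
a:=\max_Mw(\cdot,s+1)<1.
\]
For $t\geq s+1$, the function $b(t)=ae^{-\kappa(1-a^2)(t-s-1)}$ satisfies $0\leq b\leq a$, and so $\cL b=\kappa(a^2-1)b\geq q(b)$. Corollary~\ref{cor:comparison} now gives $u\leq b$ for $t\geq s+1$. Thus $F(\cdot,t)$ is $2b(t)$-Lipschitz, and $b(t)\to0$. For large $t$ its image lies in a ball of radius less than the injectivity radius of $N$. Such a ball is contractible, so $f$ is homotopically trivial. This contradiction proves the claim.

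By the claim, the constant function $1$ touches $u$ from above at every point with $t>0$. Proposition~\ref{prop:key} gives $\lambda_1=\dots=\lambda_m=1$ for $t>0$, and by continuity also for $t=0$. This says that $m\leq n$ and that $f$ is a Riemannian submersion, which proves (I).

If $m=n$, then $f$ is a local isometry. Hence $\mathrm{sec}(g)>0$, and \eqref{eqn:kappa} gives
\[
\Ric_g\leq\kappa g\leq\Ric_g+\nabla^2\phi.
\]
So $\Delta\phi\geq0$, which forces $\phi$ to be constant, and then $\Ric_g=\kappa g$. The image of $f$ is open and closed, so $f$ is onto and $\Ric_h=\kappa h$. This proves (II).
\end{proof}

\begin{rem}
In case (I) too, $N$ is Einstein and $f$ is totally geodesic; compare \cite{HsuTsui}. Indeed, the proof shows that $|dF|^2\equiv m$, so pairing Lemma~\ref{lma:Bochner} with $dF$ gives
\[
|\nabla dF|^2=\sum_{i=1}^m\big(\Ric_h(v_i,v_i)-\Ric^\phi_g(e_i,e_i)\big).
\]
By \eqref{eqn:kappa} both sides vanish, and $\Ric_h=\kappa h$ on $f(M)=N$.
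\end{rem}

\end{document}
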